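\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\diag{diag}

\title[A short proof for the blind phaseless periodic STFT]{A short proof of the near-optimal bounds for the blind phaseless periodic short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bendory, Cheng and Edidin bounded the number of magnitudes of the periodic short-time Fourier transform (STFT) needed to identify a generic signal $x\in\C^N$. Their bound is about $4N$ when the window $w\in\C^W$ is known, and about $4N+2W$ when it is not. We give a short, self-contained proof with smaller counts. For a known window, $2N$ explicit measurements suffice, which is the least possible number. For an unknown window, fewer than $2N+2W$ suffice, provided that a section can be sampled at $2W-1$ frequencies, as the original argument also requires. Both results follow from one lemma on critical points, adapted from Connelly's criterion for global rigidity.
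\end{abstract}

\maketitle

\section{Introduction}

Let $x\in\C^N$ be a signal, and let $w\in\C^W$ be a window, padded with zeros to length $N$. With indices read modulo $N$, the periodic STFT with step $L$ is
\begin{equation}\label{eq.stft}
Y_{m,r}(x,w)=\sum_{n=0}^{N-1}x[n]\,w[rL-n]\,e^{-2\pi i nm/N},\qquad 0\le m<N,\quad 0\le r<R,
\end{equation}
where $R=N/\alpha$ and $\alpha=\gcd(L,N)$. We ask how many of the magnitudes $|Y_{m,r}|$ are needed to identify a generic signal. The two main theorems of Bendory, Cheng and Edidin~\cite{BCE} give the bounds
\begin{align*}
M_1&=2(2W-1)+\lceil (4\alpha-1)(N-W-\alpha)/\alpha\rceil &&\text{if $w$ is known},\\
M_2&=3(2W-1)+\lceil (4\alpha-1)(N-W-2\alpha)/\alpha\rceil &&\text{if $w$ must also be recovered}.
\end{align*}
This paper derives both from a single elementary lemma. Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them, with two short computations placed in the appendices. Section~\ref{sec:range} discusses the hypotheses on $N$, $W$ and $\alpha$, which \cite{BCE} leaves implicit.

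\medskip
\noindent\textbf{Motivation.} The magnitudes of \eqref{eq.stft} model ptychography, where the window is an illuminating beam that is often unknown. The proof in \cite{BCE} first recovers two or three adjacent sections by analyzing the components of incidence varieties. It then recovers the other sections one at a time, using a theorem on partially known signals from \cite{BEE}, which in turn rests on \cite{BP18}. We need none of these results. Instead we minimize a few explicit quadratic functions. Because the sections are treated together, the number of measurements also drops to essentially the number of unknowns.

\medskip
\noindent\textbf{The phase retrieval problem.} For a generic frame in $\C^N$, $2N$ magnitudes determine almost every vector up to phase \cite{Balan,HRWX}. Xu \cite{Xu} recently proved that for $N\ge2$ no family of at most $2N-1$ vectors does so. Earlier uniqueness results for the STFT include \cite{BF,JEH} for known windows, and \cite{BEE} for unknown windows in the non-periodic setting.

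Our method comes from rigidity theory. Lemma~\ref{lem.key}(a) is a Hermitian version of Connelly's stress criterion \cite{Con}; see also \cite{GHT}. Part (b) extracts extra information from redundantly measured unknowns, in the spirit of Tanigawa's vertex-removal argument \cite{Tan}. Rigidity was applied to phase retrieval, with freely designed measurements, in \cite{NYCS}. From \cite{BCE} we keep the idea of starting the blind problem with fully sampled adjacent sections, as well as the identity \eqref{eq.triple}.

\section{Main results}\label{sec:results}

A property is \emph{generic} if it holds outside the zero set of a non-zero polynomial in the real and imaginary parts of the variables. Put $Q=\lceil W/\alpha\rceil$.

\begin{theorem}[Known window]\label{thm.known}
Let $\alpha<W\le N$ and $R\ge3$. For a generic known window $w\in\C^W$, a generic $x\in\C^N$ is determined, up to a global phase, by the $2N$ magnitudes $|Y_{m,r}|$ with $m\equiv 0$ or $1\pmod R$.
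\end{theorem}

This implies the bound $M_1$, because $Q\ge2$ and
\[
M_1-2N=(2\alpha-1)(R-2)+Q-3\ge0 .
\]
By \cite{Xu}, the number $2N$ cannot be lowered.

In the blind problem, recovery is up to the group $G=S^1\times(\C^*)^\alpha\times\Z_R$ of \cite{BCE}, whose action is recalled in Section~\ref{sec.group}.

\begin{theorem}[Unknown window]\label{thm.blind}
Let $\alpha<W$, $2W-1\le N$ and $R\ge4$. A generic pair $(x,w)\in\C^N\times\C^W$ is determined, up to the action of $G$, by an explicit set of at most
\[
M=2N+2W-2\min(\alpha,2)
\]
magnitudes $|Y_{m,r}|$.
\end{theorem}

Here
\[
M_2-M=(2\alpha-1)(R-4)+Q-5+2\min(\alpha,2).
\]
This is non-negative except for $(N,W,\alpha)=(4,2,1)$, where the bound $M_2$ is false.

\begin{remark}\label{rem.scope}
The theorems of \cite{BCE} are printed without restrictions on the parameters, but their proofs begin by sampling a section at $2W-1$ distinct frequencies. This requires $2W-1\le N$. Section~\ref{sec:range} shows that, when there are at least two sections, we obtain $M_1$ in every case in which it is true, and $M_2$ in every case with $2W-1\le N$ in which it is true.

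For $2W-1>N$, neither the argument of \cite{BCE} nor ours proves the blind statement on the $N$-point frequency grid, and for $W=N$ that statement is false. If the $2W-1$ frequencies may be taken off the grid, our proof applies unchanged whenever $\alpha<W\le N-2\alpha$.
\end{remark}

The idea of the proofs is as follows. If a generic point is a critical point of a weighted sum of the squared measurements, then so is any other point with the same measurements. For a known window this sum is a quadratic function, and one example shows that it has only one critical point. For an unknown window, two fully sampled sections leave finitely many candidates, each of which poses a problem with a known window. The wrong candidates are eliminated because they give the wrong minimum for a weighted sum.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

\subsubsection{Notation for the STFT measurements}
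Put $d=W-1$, and write $p[n]$ for the coefficient of $z^n$ in a polynomial $p$. The \emph{sections} of $(x,w)$ are the polynomials
\[
y_j(z)=\sum_{n=0}^{d}x[j\alpha-n]\,w[n]\,z^n .
\]
Then $|Y_{m,r}|=|y_j(e^{2\pi im/N})|$ when $j\alpha\equiv rL\pmod N$, and $r\mapsto j$ is a bijection modulo $R$. Let $\zeta=e^{2\pi i/R}$, which is not real since $R\ge3$. The frequencies $m\equiv0,1\pmod R$ correspond to the $2\alpha$ points of
\[
\Gamma=\Gamma_0\cup\Gamma_1,\qquad \Gamma_\ell=\{z: z^\alpha=\zeta^\ell\}.
\]
If $\deg p\le\alpha$, Parseval's identity gives
\begin{equation}\label{eq.parseval}
\frac1\alpha\sum_{z\in\Gamma_\ell}|p(z)|^2=\bigl|p[0]+\zeta^\ell p[\alpha]\bigr|^2+\sum_{0<n<\alpha}|p[n]|^2 .
\end{equation}

\subsubsection{Terminology from real algebraic geometry}
Rational functions and differentials are understood over $\R$. We use three standard facts \cite[Chapter 2]{BCR}.
\begin{itemize}
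\item Sets defined by polynomial equations, inequalities and quantifiers are semialgebraic.
\item A semialgebraic set with empty interior lies in the zero set of a non-zero polynomial.
\item If a semialgebraic relation assigns at least one value to each point of a non-empty open set, then a value can be chosen smoothly on some non-empty open subset.
\end{itemize}
By the first two facts, ``generic'' and ``almost every'' mean the same for all properties considered below.

\subsubsection{A criterion for generic uniqueness}
An \emph{intensity map} is a map $F\colon\C^k\to\R^K$ of the form $F(u)=|Vu+h|^2$, where $V$ is a complex matrix, $h$ is a complex vector, and $|\cdot|^2$ is taken entrywise. For weights $\lambda\in\R^K$, we call the function $\lambda\cdot F$ \emph{non-degenerate} if the matrix $V^*\diag(\lambda)V$ of its quadratic part is invertible. It then has exactly one critical point, which depends rationally on $(V,h,\lambda)$.

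\begin{definition}\label{def.regular}
An intensity map $F$ is \emph{regular} if, for some $\mu\in\R^K$, the function $\mu\cdot F$ is non-degenerate and $dF$ is injective at its critical point.
\end{definition}

For fixed $\mu$, this says that two determinants, both rational in $(V,h)$, are non-zero. Hence, \emph{if one member of a rational family of intensity maps is regular, then so is the generic member}.

\begin{lemma}\label{lem.key}
Let $F,F'\colon\C^k\to\R^K$ be intensity maps, with $F$ regular.
\begin{enumerate}
\item[(a)] For generic $u$, the equality $F(u')=F(u)$ implies $u'=u$.
\item[(b)] If $\inf\lambda\cdot F\ne\inf\lambda\cdot F'$ for some $\lambda$ with non-negative entries, then $F(u)\notin F'(\C^k)$ for generic $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu$ as in Definition~\ref{def.regular}. Wherever $dF_u$ is injective, let $\lambda(u)$ be the orthogonal projection of $\mu$ onto the orthogonal complement of the image of $dF_u$. Then $u$ is a critical point of $\lambda(u)\cdot F$. The vector $\lambda(u)$ is rational in $u$, and it equals $\mu$ at the critical point of $\mu\cdot F$. So for generic $u$, the differential $dF_u$ is injective and $\lambda(u)\cdot F$ is non-degenerate.

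Suppose that the conclusion of (a) or (b) fails, and in case (a) put $F'=F$. Then there are a non-empty open set $U$ of such generic points and a smooth map $\phi\colon U\to\C^k$ with $F'\circ\phi=F$. In case (a) we can choose $\phi$ without fixed points. By the chain rule, $d\phi$ is invertible and $dF'$ is injective on $\phi(U)$. Therefore, for every $\lambda$, the map $\phi$ sends critical points of $\lambda\cdot F$ in $U$ to critical points of $\lambda\cdot F'$ with the same value.

In case (a), the choice $\lambda=\lambda(u)$ gives $\phi(u)=u$, a contradiction.

In case (b), the matrices $V$ and $V'$ are injective, since $dF$ and $dF'$ are injective somewhere. So the critical values of $\lambda\cdot F$ and $\lambda\cdot F'$ are rational functions of $\lambda$, and for positive $\lambda$ they are the minima. Fix $u\in U$. For $\lambda$ near $\lambda(u)$ the critical point of $\lambda\cdot F$ stays in $U$. The two rational functions thus agree on an open set, and hence identically. This gives $\inf\lambda\cdot F=\inf\lambda\cdot F'$ for all positive $\lambda$. Adding $\varepsilon$ to every weight and letting $\varepsilon\downarrow0$ extends the equality to non-negative $\lambda$, a contradiction.
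\end{proof}

\subsection{Proof of Theorem~\ref{thm.known}}
For $w[0]\ne0$, use $x[1],\dots,x[N-1]$ as coordinates on the affine hyperplane $H_w=\{x\in\C^N:y_0(1)=1\}$. On $H_w$ the squared measurements form an intensity map
\[
F_w(x)=\bigl(|y_j(z)|^2\bigr)_{0\le j<R,\ z\in\Gamma},
\]
which depends rationally on $w$. Appendix~\ref{app.known} exhibits one regular member of this family, which proves the following.

\begin{proposition}\label{prop.known}
The map $F_w$ is regular for generic $w$.
\end{proposition}

Fix such a $w$. Let $x$ be generic, and let $x'$, with sections $y'_j$, have the same measurements. Since $1\in\Gamma$, we have $|y_0'(1)|=|y_0(1)|\ne0$. The points $x/y_0(1)$ and $x'/y_0'(1)$ of $H_w$ therefore have the same image under $F_w$. By Lemma~\ref{lem.key}(a) they are equal. \qed

\subsection{Proof of Theorem~\ref{thm.blind}}

\subsubsection{The group of ambiguities}\label{sec.group}
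The orbits of $G$ are generated by the following operations:
\begin{itemize}
\item multiplying $x$ by $e^{i\theta}$;
\item replacing $x[n],w[n]$ by $\kappa[n]x[n],\,w[n]/\kappa[-n]$, where $\kappa\colon\Z\to\C^*$ has period $\alpha$;
\item the maps $T_\rho$ with $\rho^R=1$, which replace $x[n],w[n]$ by $\rho^{\lceil n/\alpha\rceil}x[n],\,\rho^{\lfloor n/\alpha\rfloor}w[n]$.
\end{itemize}
They multiply $y_j$ by $e^{i\theta}$, $1$ and $\rho^j$, respectively. (The generators in \cite{BCE} differ from these by operations of the second kind.) A pair is \emph{normalized} if $w[0]=\dots=w[\alpha-1]=1$. The second operation normalizes any pair whose window has no zero entry, and the other two preserve normalization.

We shall use $T_\rho$ for every $\rho\in\C^*$. To do so, we allow sequences $(x[n])_{n\ge-d}$ satisfying $x[n+N]=\tau x[n]$ for some \emph{multiplier} $\tau\in\C$. The map $T_\rho$ still multiplies $y_j$ by $\rho^j$, and it multiplies $\tau$ by $\rho^R$.

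\subsubsection{The measurements}
We have $W+2\alpha\le N$. Indeed, this follows from $R\ge4$ if $W\le2\alpha$, and from $2W-1\le N$ otherwise. Hence $J=R-Q+1$ satisfies
\begin{equation}\label{eq.J}
3\le J\le R-1,\qquad (J-1)\alpha\le N-W<J\alpha .
\end{equation}
We sample $|y_0|$ and $|y_1|$ at $2W-1$ distinct $N$-th roots of unity, and $|y_2|,\dots,|y_J|$ on $\Gamma$. This makes
\[
2(2W-1)+2\alpha(J-1)=2N+2W-2-2(Q\alpha-W)
\]
measurements. If $\alpha\mid W$, we keep for $y_J$ only one point of $\Gamma_0$ and one of $\Gamma_1$, which saves $2\alpha-2$. In either case the total is at most $M$.

\subsubsection{Reduction to finitely many intensity maps}
A normalized pair with an arbitrary multiplier is specified freely by its \emph{seed} $s$ and its \emph{tail} $u$, where
\[
s=\bigl(x[-d],\dots,x[\alpha];\ w[\alpha],\dots,w[d]\bigr),\qquad
u=\bigl(x[\alpha+1],\dots,x[N-W];\ \tau\bigr).
\]
For $N-W<n\le J\alpha$, the entry $x[n]=\tau x[n-N]$ is $\tau$ times an entry of the seed. So for a fixed seed, $|\tau|^2$ and the squares of the chosen samples of $|y_2|,\dots,|y_J|$ form an intensity map $F_s(u)$.

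The seed determines $f=y_0$ and $g=y_1$ through $f[n]=x[-n]w[n]$ and $g[n]=x[\alpha-n]w[n]$. Conversely, any two polynomials $f,g$ of degree $d$ without zero coefficients come from a unique seed. It is found rationally from the recursion $w[n+\alpha]=w[n]\,g[n+\alpha]/f[n]$. We then write $F_{f,g}$ for $F_s$.

Next we recall the classical ambiguities of Fourier phase retrieval (see \cite{BP15}). Put $p^*(z)=z^{\deg p}\,\overline{p(1/\bar z)}$. A \emph{flip} of $f$ is a polynomial $ab^*$, where $f=ab$ and $b$ is monic. There are finitely many flips, and $b=1$ gives $f$ itself.

Suppose that $f[0]f[d]\ne0$, $\deg f'\le d$, and $|f'|=|f|$ at $2d+1$ points of the unit circle. Then \emph{$f'$ is a unimodular multiple of a flip of $f$}. Indeed, the trigonometric polynomials $|f'|^2$ and $|f|^2$ coincide, so $f'[0]f'[d]\ne0$ and $f'f'^*=ff^*$. Write $f=ab$ and $f'=ab'$ with $b$ monic and coprime to $b'$. Then $b'b'^*=bb^*$, so $b'$ divides $b^*$. These two polynomials have the same degree and the same modulus on the circle, which proves the claim.

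The next proposition supplies the hypotheses of Lemma~\ref{lem.key}. Its proof is in Appendix~\ref{app.blind}.

\begin{proposition}\label{prop.blind}
For almost every $(f,g)$ the following hold.
\begin{enumerate}
\item[(i)] The map $F_{f,g}$ is regular.
\item[(ii)] Let $f'$ and $g'$ be flips of $f$ and $g$ with $(f',g')\ne(f,g)$. Then $f'$ and $g'$ have no zero coefficient, and $\inf\lambda\cdot F_{f,g}\ne\inf\lambda\cdot F_{f',g'}$ for some non-negative $\lambda$.
\end{enumerate}
\end{proposition}

\subsubsection{Recovery of the signal and the window}
Given $(s,u_0,\rho)$ with $\rho\in\C^*$, let $(x,w)$ be the image under $T_\rho$ of the pair with seed $s$ and tail $u=(u_0;\rho^{-R})$. This defines a continuous map onto the normalized periodic pairs. The periodic pairs that are not determined up to $G$ form a $G$-invariant semialgebraic set. If it had an interior point, so would its preimage under this map. It therefore suffices to prove uniqueness for almost every $(s,u_0,\rho)$.

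By Fubini's theorem, we may fix a seed whose $(f,g)$ is as in Proposition~\ref{prop.blind} and take $u$ generic. Then $y_0=f$ and $y_1=\rho g$.

Let $(x',w')$ be any periodic pair with the same measurements. Up to unimodular factors, $y_0'$ is a flip $f'$ of $f$, and $y_1'/\rho$ is a flip $g'$ of $g$. In particular, $w'$ has no zero entry. After applying an element of $G$, we may assume that $(x',w')$ is normalized and that
\[
y_0'=f',\qquad y_1'=\rho'g',\qquad |\rho'|=|\rho| .
\]
The pair $T_{\rho'}^{-1}(x',w')$ has first sections $f',g'$ and multiplier $(\rho')^{-R}$. Let $u'$ be its tail. Since $|\rho'|=|\rho|$, equality of the remaining measurements gives
\[
F_{f',g'}(u')=F_{f,g}(u).
\]
Lemma~\ref{lem.key}(b), applied to each of the finitely many pairs of flips, forces $(f',g')=(f,g)$. Lemma~\ref{lem.key}(a) then gives $u'=u$. Thus $(x',w')=T_{\rho'/\rho}(x,w)$, and comparing multipliers gives $(\rho'/\rho)^R=1$. The two pairs lie in the same $G$-orbit. \qed

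\section{The range of the parameters}\label{sec:range}

This section justifies Remark~\ref{rem.scope} and is not used in the proofs. Assume $R\ge2$. If $W\le\alpha$, the sections do not overlap and can be rotated independently, so both statements fail. Let $W>\alpha$ from now on.

For a known window, the only case outside Theorem~\ref{thm.known} is $R=2$. There $M_1=2N-1$, which is too small by \cite{Xu}.

For an unknown window with $2W-1\le N$, two cases remain. The first is $R=3$, $Q=2$. There $M_2=2N+2W-2\alpha-2$ is less than $2N+2W-2\alpha-1$, the real dimension of the space of orbits.

The second is $(N,W,\alpha)=(4,2,1)$, where $M_2=9$. Some section, say $y_0$, carries at least three of the nine measurements, so the others carry at most six. Use $y_0$ and $t=(x[1],x[2],w[1])\in\C^3$ as coordinates on the normalized pairs with $w[1]\neq0$. If the differential in $t$ of the other squared measurements is nowhere injective, a generic pair has a continuum of inequivalent competitors. Otherwise this differential is generically invertible. The rescaling $x[n]\mapsto\sigma\rho^nx[n]$ for $0\le n\le3$, $w[1]\mapsto\rho w[1]$, then shows that it is invertible at a point with $y_0=1+z$. Near that point, the implicit function theorem lets us replace $y_0$ by $y_0^*$ and adjust $t$ without changing any measurement. So uniqueness fails on an open set.

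Finally, if $W=N$, the pair $(x[\,\cdot-1],w[\,\cdot+1])$ has the same STFT magnitudes as $(x,w)$, and generically it lies in a different $G$-orbit. We leave open the blind problem on the $N$-point grid for $(N+1)/2<W<N$.

\appendix

\section{Proof of Proposition~\ref{prop.known}}\label{app.known}

Both of our examples have sections with two terms, so one computation handles both differentials.

\begin{lemma}\label{lem.binomial}
Let $y=p+qz^\alpha$ with $p,q$ real and $p^2\ne q^2$. Let $v$ be a polynomial of degree at most $\alpha$ with $\re(\bar yv)=0$ on $\Gamma$. Then $\re v[0]=-\re v[\alpha]$. If this number is zero, then $v\in i\R y$.
\end{lemma}

\begin{proof}
On the unit circle, $2z^\alpha\re(\bar yv)$ is a polynomial of degree at most $2\alpha$ that vanishes on $\Gamma$. So it is a constant multiple of $(z^\alpha-1)(z^\alpha-\zeta)$. For $0<n<\alpha$, its coefficient of $z^{\alpha+n}$ gives $p\,v[n]+q\,\overline{v[\alpha-n]}=0$. Together with the same equation for $\alpha-n$, this yields $v[n]=0$. Evaluation at $z=1$ now gives the first claim. If $v[0]=ip'$ and $v[\alpha]=iq'$ with $p',q'$ real, evaluation on $\Gamma_1$ gives $(pq'-qp')\im\zeta=0$, which is the second claim.
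\end{proof}

Take $w=(1,\dots,1,-c,0,\dots,0)$ with $w[\alpha]=-c$, where $c\ne1$ is real and close to $1$. Write $\xi_j=x[j\alpha]$, and let $\chi$ be the indicator of the multiples of $\alpha$. Let $\mu$ give weight $1/\alpha$ to the samples on $\Gamma_0$ and weight $-\varepsilon/\alpha$ to those on $\Gamma_1$, where $\varepsilon=|1-c|^2/|1-c\zeta|^2$. By \eqref{eq.parseval}, $\mu\cdot F_w$ is the restriction to $H_w$ of the Hermitian form
\[
\sum_{j\in\Z_R}\Bigl(|\xi_j-c\,\xi_{j-1}|^2-\varepsilon\,|\xi_j-c\zeta\,\xi_{j-1}|^2\Bigr)+(1-\varepsilon)\sum_{\alpha\nmid n}|x[n]|^2 .
\]
The first sum is circulant, so $\chi$ is an eigenvector of the form. Its eigenvalue is $0$ by the choice of $\varepsilon$. The other $N-1$ eigenvalues are positive at $c=1$, and hence for $c$ near $1$. Thus $\mu\cdot F_w$ is non-degenerate, and its critical point is $\chi/(1-c)\in H_w$. At this point every section equals $(1-cz^\alpha)/(1-c)$.

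Let $\dot x$ be tangent to $H_w$ and lie in the kernel of $dF_w$ at this point. Lemma~\ref{lem.binomial}, applied to the sections of $(\dot x,w)$, gives $\re\dot\xi_j=c\,\re\dot\xi_{j-1}$ for all $j\in\Z_R$. Since $c^R\ne1$, these real parts vanish. By the lemma again, every section of $(\dot x,w)$ is a multiple of $1-cz^\alpha$, so $\dot x$ is a multiple of $\chi$. As $\chi$ is not tangent to $H_w$, we get $\dot x=0$. Hence $F_w$ is regular for this window, and therefore for a generic one. \qed

\section{Proof of Proposition~\ref{prop.blind}}\label{app.blind}

We keep the notation $\xi_j=x[j\alpha]$ and $\chi$.

\medskip
\noindent(i) It suffices to find one seed with $F_s$ regular. Take $w=(1,\dots,1,-1,0,\dots,0)$ with $w[\alpha]=-1$, and $x[n]=\chi[n]$ for $-d\le n\le\alpha$. By \eqref{eq.J}, we have $\xi_1=1$, $\xi_J=\tau$, and $x[n]=0$ for $N-W<n<J\alpha$. If $\alpha\mid W$, then $y_J$ is a function of $z^\alpha$ for every tail. The omitted samples then duplicate the retained ones, so we may restore them without affecting regularity.

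Let $\mu$ give weight $1$ to $|\tau|^2$, weight $1/\alpha$ to the samples on $\Gamma_0$, and weight $0$ to the rest. By \eqref{eq.parseval},
\[
\mu\cdot F_s=\sum_{j=2}^J|\xi_j-\xi_{j-1}|^2+|\xi_J|^2+\sum_{\alpha<n\le N-W,\ \alpha\nmid n}|x[n]|^2 .
\]
The quadratic part is positive definite. At the minimum, $\xi_j=(J+1-j)/J$ and $y_j=\xi_j-\xi_{j-1}z^\alpha$.

Consider a vector in the kernel of $dF_s$ at this point, and let $v_j$ be the corresponding variation of $y_j$. Then $v_2[\alpha]=0$ and $v_{j+1}[\alpha]=-v_j[0]$. By Lemma~\ref{lem.binomial}, $v_j[\alpha]=0$ implies $v_j=0$. By induction $v_2=\dots=v_J=0$, so the vector is zero.

\medskip
\noindent(ii) Write $f=a_0b_0$, $g=a_1b_1$, $f'=a_0b_0^*$ and $g'=a_1b_1^*$, where $b_0,b_1$ are monic of fixed degrees, not both zero. The map $(a_0,b_0,a_1,b_1)\mapsto(f,g)$ is a polynomial map between spaces of the same dimension, so it sends null sets to null sets. There are finitely many choices of degrees, so it suffices to prove (ii) for generic factors. The coefficients of $f',g'$ and the infima used below are rational functions of the factors. Hence one example is enough for each choice of degrees.

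Give all four factors positive coefficients. Then $f,g,f',g'$ have positive coefficients, which proves the first assertion. For the second we use the following observation. If $\deg b_\ell>0$ and $b_\ell[0]=t\downarrow0$, then the constant term of $a_\ell b_\ell$ and the leading coefficient of $a_\ell b_\ell^*$ are proportional to $t$, while all their other coefficients have positive limits.

Let $D(f,g)$ be the infimum of $\sum_{z\in\Gamma}|y_2(z)|^2$ over all tails. By \eqref{eq.J}, the first $\alpha$ coefficients of $y_2$ are coordinates of the tail. The others are
\begin{equation}\label{eq.triple}
y_2[n+\alpha]=x[\alpha-n]\,w[n+\alpha]=\frac{g[n]\,g[n+\alpha]}{f[n]},\qquad 0\le n\le d-\alpha .
\end{equation}
So $D(f,g)$ is the squared distance in $\C^\Gamma$ from $\sum_{n\ge\alpha}y_2[n]z^n$ to the polynomials of degree less than $\alpha$. Since $|\Gamma|>\alpha$, the function $z^\alpha$ is at positive distance from that subspace. Hence $D\to\infty$ if $y_2[\alpha]\to\infty$ while the other coefficients in \eqref{eq.triple} stay bounded.

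\smallskip
\emph{Case 1: $\deg b_0>0$.} Let $b_0[0]\downarrow0$. Then $D(f,g)\to\infty$, while $D(f',g')$ stays bounded.

\smallskip
\emph{Case 2: $b_0=1$ and $d>\alpha$.} Here $f'=f$. Let $f[0]=b_1[0]\downarrow0$. Then $D(f,g)$ stays bounded, while $D(f,g')\to\infty$.

\smallskip
\emph{Case 3: $b_0=1$ and $d=\alpha$.} No sample is omitted in this case, and $x[\alpha+1],\dots,x[3\alpha]$ vary freely with the tail. Give weight $1/\alpha$ to the samples of $y_2$ on $\Gamma_0$ and of $y_3$ on $\Gamma$, and weight $0$ to the rest. Put $c=w[\alpha]=g[\alpha]/f[0]$ and $\beta=y_2[\alpha]=c\,g[0]$. By \eqref{eq.parseval}, the infimum is
\[
\min_{\xi_2,\xi_3}\Bigl(|\xi_2+\beta|^2+|\xi_3+c\,\xi_2|^2+|\xi_3+\zeta c\,\xi_2|^2\Bigr)
=|\beta|^2\,\frac{|1-\zeta|^2|c|^2}{2+|1-\zeta|^2|c|^2}.
\]
Replacing $g$ by $g'$ preserves $\beta$ and multiplies $c$ by $b_1[0]$. So the infimum changes when $b_1[0]\ne1$. \qed

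\end{document}
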